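\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{A Short Proof for the Upper Density of\\ Monochromatic Infinite Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corsten, DeBiasio, Lamaison and Lang showed that $(12+\sqrt8)/17$ is the largest upper density of a monochromatic path that can be guaranteed in a $2$-edge-coloured $K_\N$. We give a short, self-contained proof of both bounds. A greedy procedure takes the place of the regularity lemma and K\"onig's theorem, and the extremal colouring is given by a formula.
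\end{abstract}

\section{Introduction}

How much of a complete graph with red and blue edges can be covered by a single path of one colour? For finite graphs the answer is about two thirds, by a theorem of Gerencs\'er and Gy\'arf\'as~\cite{GG}. For the complete graph $K_\N$ on the positive integers, the size of a path $P$ is measured by its \emph{upper density}
\[
\bar d(P)=\limsup_{n\to\infty}\frac{|V(P)\cap\{1,\dots,n\}|}{n}.
\]

A partition theorem of Rado~\cite{R} guarantees a monochromatic path of upper density at least $1/2$. Erd\H{o}s and Galvin~\cite{EG} placed the optimal constant between $2/3$ and $8/9$. The lower bound rose to $3/4$ in work of DeBiasio and McKenney~\cite{DM}, and to $(9+\sqrt{17})/16$ in work of Lo, Sanhueza-Matamala and Wang~\cite{LSW}. Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL} then closed the gap with the following two theorems.

\begin{theorem}[\cite{CDLL}]\label{thm:upper}
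The edges of $K_\N$ can be coloured red and blue so that $\bar d(P)\le(12+\sqrt8)/17$ for all monochromatic paths $P$.
\end{theorem}

\begin{theorem}[\cite{CDLL}]\label{thm:lower}
However the edges of $K_\N$ are coloured red and blue, some monochromatic infinite path $P$ satisfies $\bar d(P)\ge(12+\sqrt8)/17$.
\end{theorem}

The original proof of Theorem~\ref{thm:lower} cuts $\N$ into finite pieces and applies Szemer\'edi's regularity lemma to each, in a way that respects the order of the vertices. It finds matchings in the reduced graph with K\"onig's theorem, and ends by comparing an extremal sequence with a linear recurrence that has complex roots. The only other route to the sharp constant that we know is Lamaison's generalisation~\cite{L}, which also uses the regularity lemma, together with the max-flow min-cut theorem.

Here we prove both theorems from first principles. There are three simplifications.
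\begin{itemize}
\item A greedy procedure builds the required path forests in the graph itself (Lemma~\ref{lem:greedy}). This is the main new ingredient. It removes the regularity lemma, the reduced graph and all matching theory.
\item We never cut $\N$ into pieces, so one sequence of degrees serves at every scale. The extremal problem for this sequence is then solved by taking a limit superior (Lemma~\ref{lem:runs}).
\item For Theorem~\ref{thm:upper} we write down a colouring directly, instead of reordering another one. Checking it amounts to one telescoping sum.
\end{itemize}

Much of the outline is due to earlier authors. The passage from path forests to paths comes from~\cite{EG,DM}. The idea of controlling both colours through the blue degrees of the red vertices, and studying their oscillation, is from~\cite{CDLL}. Further debts are recorded where they arise. We consider only two colours; for three or more, see Day and Lo~\cite{DL}.

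\section{Notation}

Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$. Infinite paths are one-way infinite. A single vertex counts as a path, and is its own end. A graph $F$ \emph{misses} the vertices outside $V(F)$. Throughout,
\[
\delta=\frac1{5+\sqrt8},\qquad\text{so that}\qquad 1-\delta=\frac{12+\sqrt8}{17}.
\]

\section{Upper bound}\label{sec:upper}

As in~\cite{EG}, we divide $\N$ into geometrically growing classes and colour each edge by the parity of the lower class that it meets. The growth rate $q=1+\sqrt2$ is the one found in~\cite{CDLL}. It satisfies
\[
q^2=2q+1\qquad\text{and}\qquad 1-2\delta=q^2\delta .
\]

Partition $\N$ into the three sets
\[
D_0=\{\lfloor j/\delta\rfloor: j\in\N\},\qquad D_1=\{v+1:v\in D_0\},\qquad D_2=\N\sm(D_0\cup D_1).
\]
They are disjoint because $1/\delta>2$. A real interval of length $x$ in $[1,\infty)$ contains $\delta x+O(1)$ elements of each of $D_0$ and $D_1$, and hence $q^2\delta x+O(1)$ elements of $D_2$. (All implied constants in this section are absolute.) Define the \emph{height} of a vertex by
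\[
h(v)=\lfloor\log_q v\rfloor+i\qquad\text{for }v\in D_i,
\]
and colour the edge $uv$ red if $\min\{h(u),h(v)\}$ is odd, and blue otherwise.

Let $A_j$ be the set of vertices of height $j$. For $\ell\ge0$ put $S_\ell=A_\ell\cup A_{\ell-2}\cup A_{\ell-4}\cup\cdots$, and put $S_{-1}=\emptyset$. All these sets are finite.

\begin{claim}\label{cla:successor}
Let $P$ be an infinite path, and let $\ell\ge0$. If $P$ is red and $\ell$ is even, or $P$ is blue and $\ell$ is odd, then $|V(P)\cap S_\ell|\le|S_{\ell-1}|$.
\end{claim}

\begin{claim}\label{cla:count}
If $q^k\le n<q^{k+1}$ and $\ell\in\{k,k+1\}$, then $|S_\ell\cap[n]|-|S_{\ell-1}|=\delta n+O(k+1)$.
\end{claim}

Theorem~\ref{thm:upper} follows at once. Given a monochromatic infinite path $P$ and $n\ge2$, let $k=\lfloor\log_q n\rfloor$ and choose $\ell\in\{k,k+1\}$ with the parity required by Claim~\ref{cla:successor}. Then $P$ misses at least $|S_\ell\cap[n]|-|S_{\ell-1}|\ge\delta n-O(\log n)$ vertices of $[n]$. Hence $\bar d(P)\le1-\delta$.

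\begin{proof}[Proof of Claim~\ref{cla:successor}]
Let $u\in V(P)\cap S_\ell$ and let $v$ be its successor on $P$. The colour of $uv$ shows that $\min\{h(u),h(v)\}$ and $h(u)$ have different parities. So the minimum is $h(v)$, and $v\in S_{\ell-1}$. Distinct vertices have distinct successors.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:count}]
For $j\ge2$, the set $A_j$ is the union of $D_i\cap[q^{j-i},q^{j-i+1})$ over $i=0,1,2$. Therefore
\[
|A_j|=\delta(q-1)\bigl(q^j+q^{j-1}+q^2\cdot q^{j-2}\bigr)+O(1)=\delta(q^{j+1}+q^j)+O(1),
\]
and the same estimate holds trivially for $j\le1$. The alternating sum telescopes:
\begin{equation}\label{eq:telescope}
|S_\ell|-|S_{\ell-1}|=\sum_{j=0}^{\ell}(-1)^{\ell-j}|A_j|=\delta q^{\ell+1}+O(k+1).
\end{equation}
Every $v>n$ has height at least $k\ge\ell-1$, so
\[
S_\ell\sm[n]=A_\ell\sm[n]=
\begin{cases}
D_0\cap(n,q^{k+1})&\text{if }\ell=k,\\
\bigl(D_1\cap(n,q^{k+1})\bigr)\cup\bigl(D_0\cap[q^{k+1},q^{k+2})\bigr)&\text{if }\ell=k+1.
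\end{cases}
\]
In both cases $|S_\ell\sm[n]|=\delta(q^{\ell+1}-n)+O(1)$. Subtract this from~\eqref{eq:telescope}.
\end{proof}

\section{Lower bound}\label{sec:lower}

We now turn to Theorem~\ref{thm:lower}. In a \emph{total $2$-colouring} of $K_\N$, each vertex and each edge is red or blue. We write $R$ and $B$ for the sets of red and blue vertices.

\begin{definition}[Path forest]
A \emph{red path forest} is a union of finitely many disjoint finite paths, each of which has only red edges, alternates between $R$ and $B$, and has both ends in $R$. A \emph{blue path forest} is defined by exchanging the colours. Both kinds are called \emph{monochromatic}.
\end{definition}

\begin{lemma}\label{lem:forest}
Fix a total $2$-colouring of $K_\N$ and $\eps>0$. For infinitely many $n$, some monochromatic path forest misses at most $(\delta+\eps)n$ vertices of $[n]$.
\end{lemma}

Section~\ref{sec:join} derives Theorem~\ref{thm:lower} from this lemma. Section~\ref{sec:greedy} describes the greedy procedure. Section~\ref{sec:density} uses it to reduce Lemma~\ref{lem:forest} to a statement about integers, which is proved in Section~\ref{sec:runs}.

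\subsection{From path forests to paths}\label{sec:join}

This step is standard. The vertex colouring below is the one used in~\cite{L}, following Elekes, Soukup, Soukup and Szentmikl\'ossy~\cite{ESSS}. The shortcut that such a colouring provides was pointed out, in terms of ultrafilters, in~\cite[Section~4]{DM}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given the edge colouring, we colour the vertices $v=1,2,\dots$ in turn and define infinite sets $\N=W_0\supseteq W_1\supseteq\cdots$. The vertex $v$ sends infinitely many edges of some colour to $W_{v-1}$. Give $v$ such a colour, and let $W_v$ be the set of its neighbours in $W_{v-1}$ in that colour. Then any two red vertices have infinitely many common red neighbours, and likewise for blue.

By Lemma~\ref{lem:forest}, there are $n_1<n_2<\cdots$ and monochromatic path forests $F_i$ that miss at most $(\delta+1/i)n_i$ vertices of $[n_i]$. Passing to a subsequence, we may assume that all $F_i$ have the same colour, say red.

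We grow a red path in stages $j=1,2,\dots$. At the start of stage $j$ we have a finite red path $P$, which is empty or has a red last vertex. Choose $i\ge j$ with $3|V(P)|\le n_i/j$. Delete from $F_i$ the vertices of $P$ and the blue vertices adjacent to them in $F_i$. At most $3|V(P)|$ vertices are lost. Every surviving blue vertex keeps both its neighbours, so what remains is a red path forest. Append its paths to $P$ one after another, linking each to the previous one through a common red neighbour of the two red ends. There are infinitely many choices for each link, so we can take the links distinct and outside $P$ and $F_i$.

The extended path has a red last vertex and misses at most $(\delta+2/j)n_i$ vertices of $[n_i]$. The union over all stages is thus an infinite red path of upper density at least $1-\delta$.
\end{proof}

\subsection{From degrees to path forests}\label{sec:greedy}

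If distinct vertices $v_1,\dots,v_m$ on one side of a bipartite graph satisfy $\deg(v_i)\ge i$, they can be matched greedily. We need a version for paths whose ends lie on a prescribed side, whichever side contains the $v_i$. The basic move, inserting a vertex that sees three path ends, appears in~\cite[Section~3]{LSW}. We always use the earliest available ends in a fixed order, as in the ranking algorithm for matchings~\cite{KVV}.

\begin{lemma}\label{lem:greedy}
Let $n\in\N$, and let $H$ be a countable bipartite graph with parts $X$ and $Y$, where $|X|\le n$. Suppose that one of the parts contains distinct vertices $v_1,\dots,v_m$ with $\deg_H(v_i)\ge i$ for all $i$. Then $H$ contains finitely many disjoint paths, with all ends in $Y$, that cover at least $m-4\sqrt n$ vertices of $X$.
\end{lemma}

\begin{proof}
Fix enumerations of $X$ and $Y$, to be specified below. Start with the edgeless graph $F$ on $Y$, and call a vertex of $Y$ \emph{open} while its degree in $F$ is at most one. Process the vertices $x\in X$ in order. The \emph{shortlist} of $x$ consists of its first three neighbours in $H$ that are currently open, or all of them if there are fewer. If the shortlist has three members, then two of them lie on different paths of $F$, since a path has at most two ends. Add $x$ to $F$ and join it to these two. Otherwise skip $x$.

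The components of $F$ remain paths with ends in $Y$, and only finitely many of them meet $X$. It suffices to show that at least $m-4\sqrt n$ vertices are added.

\textbf{Case 1: the $v_i$ lie in $X$.} Enumerate $X$ starting with $v_3,\dots,v_m$, and $Y$ arbitrarily. When $v_i$ is processed, where $i\ge3$, the graph $F$ has at most $2(i-3)$ edges. So at most $i-3$ vertices of $Y$ are not open, and $v_i$ has at least three open neighbours. Thus at least $m-2$ vertices are added.

\textbf{Case 2: the $v_i$ lie in $Y$.} Enumerate $Y$ starting with $v_1,\dots,v_m$, and $X$ arbitrarily. Suppose that exactly $p$ of $v_1,\dots,v_m$ are open at the end, and let $v_i$ be the $k$-th of these. Since $v_i$ was open throughout, each neighbour of $v_i$ either shortlisted $v_i$ or was joined to two of $v_1,\dots,v_{i-1}$. The final degrees of $v_1,\dots,v_{i-1}$ in $F$ sum to at most $2(i-1)-(k-1)$, so at most $i-(k+1)/2$ neighbours are of the second kind. Hence $v_i$ is on at least $(k+1)/2$ shortlists. There are at most $n$ shortlists, each of size at most three, so
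\[
\frac{p^2}{4}\le\sum_{k=1}^{p}\frac{k+1}{2}\le3n .
\]
Therefore $p\le4\sqrt n$. As $F$ has at least $2(m-p)$ edges, at least $m-p$ vertices were added.
\end{proof}

\subsection{Upper density of path forests}\label{sec:density}

Fix a total $2$-colouring of $K_\N$, and write $R_n=R\cap[n]$ and $B_n=B\cap[n]$. For $v\in R$, let $d_b(v)\in\{0,1,\dots,\infty\}$ be the number of blue edges from $v$ to $B$.

\begin{definition}[Low and high integers]
An integer $k\in\N$ is \emph{low} if at least $k$ red vertices $v$ have $d_b(v)<k$. Otherwise it is \emph{high}.
\end{definition}

This definition does not depend on $n$. The next two claims, which correspond to the two matching claims in~\cite[Section~4.3]{CDLL}, show that we find a dense path forest unless both types of integer occur in long runs. In both, $n,t\in\N$.

\begin{claim}\label{cla:blue}
If $\{1,\dots,|R_n|\}$ does not contain $t$ consecutive low integers, then some blue path forest misses at most $t+4\sqrt n$ vertices of $[n]$.
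\end{claim}

\begin{proof}
Let $m=\max\{|R_n|-t,0\}$, and list $R_n$ as $u_1,u_2,\dots$ with $d_b$ non-decreasing. For each $i\in[m]$, some $k\in\{i+1,\dots,i+t\}$ is high. Then $u_1,\dots,u_k$ cannot all have $d_b<k$, so $d_b(u_{i+t})\ge d_b(u_k)\ge k>i$.

Apply Lemma~\ref{lem:greedy} to the blue edges between $X=R_n$ and $Y=B$, with $v_i=u_{i+t}$. We get a blue path forest that misses at most $t+4\sqrt n$ vertices of $R_n$. Add the missed vertices of $B_n$ as one-vertex paths.
\end{proof}

\begin{claim}\label{cla:red}
If $\{1,\dots,|B_n|\}$ does not contain $t$ consecutive high integers, then some red path forest misses at most $t+4\sqrt n$ vertices of $[n]$.
\end{claim}

\begin{proof}
Let $m=\max\{|B_n|-t,0\}$. For each $j\in[m]$, some $k\in\{j,\dots,j+t-1\}$ is low, so at least $j$ red vertices have $d_b<j+t$. We can therefore pick distinct red vertices $w_1,\dots,w_m$, one at a time, with $d_b(w_j)<j+t$. Then $w_j$ sends at least $|B_n|-(j+t-1)=m+1-j$ red edges to $B_n$.

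Apply Lemma~\ref{lem:greedy} to the red edges between $X=B_n$ and $Y=R$, with $v_i=w_{m+1-i}$. We get a red path forest that misses at most $t+4\sqrt n$ vertices of $B_n$. Add the missed vertices of $R_n$ as one-vertex paths.
\end{proof}

Long runs of the two types cannot always both occur early. The following lemma makes this precise, and is the source of the constant $\delta$.

\begin{lemma}\label{lem:runs}
Let $\lambda>0$, and let each positive integer be labelled either low or high. Suppose that for every sufficiently large integer $t$ there are $x,y\in\N$ with $x+y\le\lambda t$ such that $[x]$ contains $t$ consecutive low integers and $[y]$ contains $t$ consecutive high integers. Then $\lambda\ge5+\sqrt8$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Suppose that, for all large $n$, every monochromatic path forest misses more than $(\delta+\eps)n$ vertices of $[n]$. Fix $\lambda$ with $1/(\delta+\eps)<\lambda<1/\delta$. For large $t$, the integer $n=\lfloor\lambda t\rfloor$ satisfies $(\delta+\eps)n>t+4\sqrt n$. By Claims~\ref{cla:blue} and~\ref{cla:red}, the hypothesis of Lemma~\ref{lem:runs} holds with $x=|R_n|$ and $y=|B_n|$. Hence $\lambda\ge5+\sqrt8=1/\delta$, a contradiction.
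\end{proof}

\subsection{Runs and oscillation}\label{sec:runs}

Only Lemma~\ref{lem:runs} is left. Inequality~\eqref{eq:runs} below is a form of the recursive inequality in~\cite[Section~4.4]{CDLL}. We analyse it through ratios of consecutive terms, a device used for a related inequality in~\cite[Section~3]{LSW}.

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Both labels occur infinitely often, so $\N$ splits into finite maximal runs of equally labelled integers. Write the $k$-th run as $\{z_{k-1}+1,\dots,z_k\}$, where $0=z_0<z_1<\cdots$. Let $L_k=\max_{j\le k}(z_j-z_{j-1})$. By the hypothesis, $L_k\to\infty$.

For large $k$, apply the hypothesis with $t=L_k+1$. The two blocks of $t$ consecutive integers lie in different runs, and neither fits into any of the first $k$ runs. So the earlier block starts after $z_k$ and the later one after $z_{k+1}$. This gives $(z_k+t)+(z_{k+1}+t)\le x+y\le\lambda t$, that is,
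\begin{equation}\label{eq:runs}
z_k+z_{k+1}\le(\lambda-2)(L_k+1).
\end{equation}
In particular $\lambda>2$. Since $L_k\le z_k$, it also follows that $s=\limsup_{k\to\infty}z_{k+1}/z_k$ is finite. Clearly $s\ge1$.

By the definition of $s$ we have $z_j-z_{j-1}\le(1-1/s+o(1))z_j$. As $z_j$ increases to infinity, this yields $L_k+1\le(1-1/s+o(1))z_k$. Dividing~\eqref{eq:runs} by $z_k$ and taking the limit superior, we obtain
\[
1+s\le(\lambda-2)\Bigl(1-\frac1s\Bigr).
\]
Hence $s>1$, and by the AM--GM inequality,
\[
\lambda\ge2+\frac{s(s+1)}{s-1}=5+(s-1)+\frac{2}{s-1}\ge5+\sqrt8 .\qedhere
\]
\end{proof}

The last inequality is tight exactly when $s=1+\sqrt2$, the growth rate used in Section~\ref{sec:upper}.

\end{document}
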